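# On the Complexity of Extending a Drawing of a Star-Shaped Inner Face

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that one inner face of a plane graph has been drawn as a star-shaped polygon. Can the rest of the graph be added with straight-line edges and without crossings? Mchedlidze and Urhausen asked for the complexity of this problem. They left its NP-hardness open and conjectured that it is hard for the existential theory of the reals. We prove that it is NP-hard, even if every missing vertex has at most one missing neighbor, and that an extension may need doubly exponential coordinates. We also prove that every extendable triangulated instance reduces, by contractions and deletions, to an extendable instance whose vertices all have distance at most 19 from the prescribed face. Hence the problem reduces nondeterministically to polynomial inequalities of constant treewidth. The conjecture can therefore hold only if the entire existential theory of the reals admits such a reduction.

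## 1 Introduction

In the drawing extension problem we are given a plane graph $G$ and a planar straight-line drawing of a subgraph $H$. The task is to complete it to a planar straight-line drawing of $G$. This paper treats the case in which $H$ bounds an inner face and is drawn as a star-shaped polygon. We call this problem **Star Extension**.

The neighboring cases are easy. A chordless outer face can always be extended if it is drawn as a convex polygon [17], or even as a star-shaped one [8]. For a convex inner face, extendability can be tested in linear time [12].

In general, drawing extension is NP-hard [15]. A variant in which the graph must be drawn in a closed polygonal region with holes is complete for the existential theory of the reals, $\exists\mathbb R$ [11]. Both reductions use many separate obstacles. Recently, Andreola et al. [1] proved NP-hardness for biconnected $H$ when the embedding of $G$ may be chosen. For a fixed embedding they gave a polynomial algorithm when the missing part consists of paths of length two. They left the fixed-embedding problem open for connected and for biconnected $H$.

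Star Extension was introduced by Mchedlidze and Urhausen [13]. They showed that one bend per edge always suffices for a chordless face. They also showed that, without bends, the feasible region of a vertex can be bounded by a curve of exponential degree. They asked for the complexity of the problem, noted that NP-hardness was unknown, and conjectured $\exists\mathbb R$-hardness.

**Contribution and Outline.** Section 2 contains the definitions. In Section 3 we introduce gadgets drawn above a terrain and show that extensions may need doubly exponential coordinates (Theorem 1). In Section 4 we prove that Star Extension is NP-hard (Theorem 2). This settles the NP-hardness question of [13]. Since $H$ is a cycle, it also gives NP-hardness in the case left open in [1].

Section 5 addresses the conjecture. We give a Tutte-type condition for extendability (Lemma 5). We use it to show that in an irreducible instance every vertex is within distance 19 of the prescribed face (Theorem 3). It follows that Star Extension reduces nondeterministically to strict quadratic inequalities of treewidth at most 123 (Theorem 4). This holds for all input graphs, whatever their treewidth.

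Theorem 4 is an obstacle to the conjecture, but it is not an unconditional refutation. By Theorem 2, such a refutation would separate NP from $\exists\mathbb R$.

## 2 Preliminaries

*Graphs and Drawings.* Graphs are simple. A plane graph comes with an embedding and an outer face. An *instance* $(G,\Gamma_F)$ consists of a plane graph $G$, an inner face bounded by a cycle $F$, and a drawing $\Gamma_F$ of $F$ as a star-shaped polygon. The polygon has rational coordinates and the orientation prescribed by the embedding. As in [13], its kernel has nonempty interior, and we put the origin $o$ in this interior. An *extension* is a planar straight-line drawing of the plane graph $G$ that agrees with $\Gamma_F$.

*Geometric Terms.* The *ray* of a point $p\ne o$ is the half-line from $o$ through $p$. An edge is *radial* if its ends have the same ray. This includes the case that they coincide. The *span* of an edge is the angle it subtends at $o$.

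*Triangulations.* We use two known facts about a plane triangulation.

* **(T1)** Suppose that the outer vertices form a nondegenerate triangle and every inner vertex is a convex combination of all its neighbors with positive coefficients. Then the straight-line drawing is planar [5, 17].
* **(T2)** A placement of the vertices is a planar drawing with the given embedding if and only if every face, including the outer one, is a nondegenerate triangle with the prescribed orientation (see [10]).

## 3 Terrain gadgets

In Sections 3 and 4 points have coordinates $(t,h)$, and $h$ is called the *height*.

### 3.1 From terrains to stars

A *terrain* is a polygonal path along which $t$ strictly increases. A *gadget* is a plane graph consisting of a path drawn as a terrain and further *free* vertices. Its outer cycle consists of the terrain and one free vertex, the *apex*. All other edges at the terrain leave it on its upper side; in our gadgets this determines the embedding. A *realization* is a planar straight-line drawing of the gadget that extends the terrain.

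If a free vertex forms a triangular face with a terrain edge, then it lies strictly above the line through this edge. We call this line a *guard* of the vertex.

Let $\Pi$ be a path whose ends lie on the terrain and whose inner vertices are free. Together with a subpath of the terrain it forms a cycle. We say that $\Pi$ *encloses* the vertices inside this cycle and the inner vertices of this subpath.

**Observation 1.** *Consider a realization whose apex lies vertically above an inner point of the terrain. If $\Pi$ encloses $z$, then some point of $\Pi$ lies vertically above $z$.*

Indeed, the whole drawing lies on or above the terrain. The upward half-line from $z$ starts inside the cycle and can leave it only through $\Pi$.

**Lemma 1.** *Let $\varepsilon$ be rational. Consider a gadget whose terrain has heights below $\varepsilon$, starts at negative $t$ and ends at positive $t$. Suppose that two guards of the apex, with slopes of opposite signs, cut out of the half-plane $h<\varepsilon$ a nonempty triangle lying vertically above inner points of the terrain. Then one can construct in polynomial time an instance, with one more vertex, whose extensions correspond under*
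$$\pi(t,h)=\frac{(t,1)}{\varepsilon-h}$$
*to the realizations whose apex has height less than $\varepsilon$.*

*Proof.* The map $\pi$ is an orientation-preserving projective bijection from $\{h<\varepsilon\}$ to the half-plane $\{(X,Y):Y>0\}$. It maps vertical half-lines to rays. Close the image of the terrain to a polygon $\Gamma_F$ with a new vertex at $(0,-1)$. The origin lies in the interior of its kernel. The outer face of $G$ is bounded by the new vertex, the two ends of the terrain and the apex.

The image of a realization with apex height less than $\varepsilon$ lies in the cone spanned by the image of the terrain. The two new edges do not enter this cone, so we obtain an extension.

Conversely, consider an extension. A guard $h>st+c$ becomes the constraint $(\varepsilon-c)Y-sX>1$. A convex combination of the constraints of the two guards gives $(\varepsilon-c^*)Y>1$, where $c^*<\varepsilon$ is the height at which the guards cross. Thus the apex has $Y>0$. So do the other free vertices, which lie inside the cycle formed by the apex and the terrain. Applying $\pi^{-1}$ gives the realization. ∎

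### 3.2 Cutting a corner

Our basic gadget forces an edge to cut the corner at the apex while passing above a fixed point. A configuration of this kind also produces the curves of high degree in [13]. A bar denotes reflection in the line $t=0$.

The terrain of the *corner gadget* is $e,a,d,d',m,\bar d',\bar d,\bar a,e'$, where
$$e=(-17,-16),\quad a=(-8,-8),\quad d=(-4,-8),\quad d'=(-\tfrac72,-6).$$
The apex $v$ is adjacent to $e,a,\bar a,e'$. There are two more free vertices $x$ and $y$. They are adjacent to each other, $x$ is adjacent to $d,d'$, and $y$ is adjacent to $\bar d,\bar d'$. We use two versions.

| version | $m$ | $e'$ | guards of the apex |
|---|---|---|---|
| choice gadget | $(0,-\frac{56}{23})$ | $(17,-16)$ | $h>\frac89(t-1)$ and $h>\frac89(-t-1)$ |
| gadget $Q_0$ | $(0,-\frac83)$ | $(9,-9)$ | $h>\frac89(t-1)$ and $h>-t$ |

**Lemma 2.** *Let $(t,h)\in[-1,1]^2$ lie above both guards. A realization with apex $(t,h)$ exists if and only if $256h-31h^2>64(1-t^2)$ for the choice gadget, and if and only if $8h-h^2+2t^2>0$ for $Q_0$.*

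*Proof.* Let $x^*$ be the intersection of the segment $av$ with the guard $dd'$ of $x$. Define $y^*$ symmetrically. With $D_\pm=24-h\pm4t$ we have
$$x^*=\Big(-4+\frac{4(8+h)}{D_+},\,-8+\frac{16(8+h)}{D_+}\Big),\qquad y^*=\Big(4-\frac{4(8+h)}{D_-},\,-8+\frac{16(8+h)}{D_-}\Big).$$
The points $d',x^*,m,y^*,\bar d'$ appear in this order from left to right.

In a realization, $x$ lies above the line $dd'$. By Observation 1 for the path $av\bar a$, it lies below the line $av$. So $x$ lies in an open cone that starts at $x^*$ and points down and to the left. This cone lies below the line $x^*y^*$. The symmetric statement holds for $y$. The path $d'xy\bar d'$ encloses $m$, and only its edge $xy$ meets the line $t=0$. Hence $m$ lies strictly below $x^*y^*$.

Conversely, suppose that $m$ lies strictly below $x^*y^*$. Placing $x$ and $y$ in their cones, close to $x^*$ and $y^*$, gives a realization.

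The line $x^*y^*$ meets the vertical axis at height
$$-8+\frac{16(64-h^2)}{192-32h+h^2-8t^2}.$$
Comparing this with the two heights of $m$ gives the two inequalities. ∎

For $Q_0$, a horizontal displacement $t$ allows the apex to descend by only about $t^2/4$. This lets us square repeatedly, as in the lower bound for order types in [6].

**Theorem 1.** *For every $k\geq 1$ there is an extendable instance with $O(k)$ vertices and $O(k)$-bit coordinates such that $\Gamma_F$ lies within distance $10$ of the origin, but every extension has a vertex at distance more than $2^{2^k}$ from the origin.*

*Proof.* Obtain $Q_k$ from $Q_0$ by inserting into its terrain, between $a$ and $d$, the image of $Q_{k-1}$ under
$$(t,h)\mapsto\big(-6+\tfrac t{10},\,-6+\tfrac t{10}+\tfrac h5\big).$$
All terrain heights are at most $-8/3$. We show by induction that $Q_k$ has a realization whose apex has negative height, and that this height always exceeds $-2^{-2^k}$.

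Consider a realization with apex $(t,h)$ and $h<0$. The guards give $0<-h<t<1$. The necessity argument in Lemma 2 is unaffected by the inserted copy, so $h>-t^2/4$. This proves the bound for $k=0$.

Let $k\ge1$. Let $(t',h')$ be the apex of the copy in its own coordinates, and let $s=-6+t'/10$. By Observation 1, we have $s>-8$ and this apex lies below the line $av$. The slope of this line is less than $1-t/9$. Therefore $h'/5<-(s+8)t/9$. In particular $h'<0$, so $t'>0$ and $s>-6$. It follows that $t<-h'<2^{-2^{k-1}}$, and thus $h>-2^{-2^k}$.

For existence, take $v=(t,-t^2/8)$ with small $t>0$. This point satisfies the guards and the inequality of Lemma 2. If $k\geq1$, fix a realization of $Q_{k-1}$ with negative apex height. Its image lies strictly below the line $h=t$, and hence below $av$ when $t$ is small enough.

Finally, apply Lemma 1 with $\varepsilon=0$. The second coordinate of the apex becomes $-1/h>2^{2^k}$. ∎

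## 4 NP-hardness

Call a realization *steep* if its two outer edges descend from the apex, one to each side, with slopes of absolute value at least $1/2$. The choice gadget has two lowest positions for its apex.

**Lemma 3.** *In every realization of the choice gadget the apex $(t,h)$ satisfies $\big||t|-1\big|\le4h$. For all small $h>0$ there are steep realizations with apex $(1,h)$ and with apex $(-1,h)$.*

*Proof.* For $|t|\ge1$ the inequality follows from the guards. For $|t|<1$ and $h>1$ it is trivial. In the remaining case the guards give $h>-1$, and Lemma 2 gives $4h>1-t^2\ge1-|t|$. The realizations exist by Lemma 2. ∎

### 4.1 Adding two gadgets

We next combine two gadgets so that, to first order, their heights are added and their horizontal displacements are subtracted. We work at a very small scale to control the nonlinear terms, a device familiar from $\exists\mathbb R$-reductions [14].

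Fix a small $r>0$. The *sum gadget* has two *inputs*. Each input is either a choice gadget scaled about the origin by a factor at most $r$, or another sum gadget with the same $r$. The left half of the terrain starts with
$$e=(-37,-37+r),\quad a=(-36,-36),\quad c'=(-25,-32+r),\quad c=(-24,-30),$$
$$d=(-23,-34),\quad d'=(-22,-29),\quad w=(-17,-22).$$
It continues with the image of the first input under
$$(t,h)\mapsto\big(-9+\tfrac t8,\ -18+h-\tfrac t8\big).$$
The terrain of this copy lies between $t=-14$ and $t=-4$. Let $q$ be its apex. We add a free vertex $x$ adjacent to $c',c$ and a free vertex $p$ adjacent to $d,d',q$.

The right half is the mirror image of the same construction applied to the second input. Its vertices are marked by a bar; the free ones move independently of their left counterparts. Finally we add the edge $x\bar x$ and an apex $v$ adjacent to $e,a,\bar a,\bar e$. All terrain heights are below $-17$.

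The *reference positions* are
$$v^\circ=(0,0),\quad x^\circ=(-18,-18),\quad p^\circ=(-21,-24),\quad q^\circ=(-9,-18)$$
and their mirror images. The point $p^\circ$ lies on the line $dd'$, and
$$x^\circ=\tfrac12(a+v^\circ),\quad p^\circ=\tfrac12(c+x^\circ),\quad w=\tfrac23p^\circ+\tfrac13q^\circ,\quad q^\circ=\tfrac34x^\circ+\tfrac14\bar x^\circ .$$

We write $(t,h)$ for the position of $v$. We write $(t_1,h_1)$ and $(t_2,h_2)$ for the apices of the inputs in their own coordinates. All hidden constants in the next lemma are absolute.

**Lemma 4.** *There is a constant $C$ with the following properties.*

*(a) Let $r\le\rho\le1/C$. In every realization with $h\le\rho$, the numbers $t_1,h_1,t_2,h_2$ are $O(\rho)$, and there is $\sigma\ge0$ with*
$$h=\tfrac16(h_1+h_2)+\sigma+O(\rho^2),\tag{1}$$
$$t=\tfrac1{16}(t_1-t_2)+O(|h_1|+|h_2|+\sigma+\rho^2).\tag{2}$$

*(b) Let $0<\rho\le r/C$. Any steep realizations of the inputs with $|t_i|,|h_i|\le\rho$ extend to a steep realization that satisfies (1) and (2) with $\sigma=0$.*

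*Proof.* (a) We first show that $v,x,p,q$ and their right counterparts are within $O(\rho)$ of their reference positions. For $v$ this follows from its guards, which say $h>(1-r)|t|-36r$. In particular, Observation 1 applies.

The path $av\bar a$ encloses $x$. So $x$ lies to the right of $a$ and below the line $av$. It also lies above its guard $c'c$. These two lines have slopes $1+O(\rho)$ and $2-r$, and they cross within $O(\rho)$ of $x^\circ$. Thus $x$ lies in the cone between them that points down and to the left. The symmetric statement holds for $\bar x$. In particular, both vertices have height at most $-18+O(\rho)$.

The path $cx\bar x\bar c$ encloses $q$, so $h_1-t_1/8\le O(\rho)$. The guards of the input give $h_1\ge|t_1|/2-O(r)$. Hence $t_1,h_1=O(\rho)$, and likewise $t_2,h_2=O(\rho)$.

The point of this path above $q$ must lie on $x\bar x$. It is a convex combination of $x$ and $\bar x$ with both weights at least $1/9$. So both vertices have height at least $-18-O(\rho)$. As they lie in their cones, they are within $O(\rho)$ of their reference positions.

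The same path encloses $p$, so $p$ lies below the line $cx$. It also lies above $dd'$. This confines $p$ to a cone that starts within $O(\rho)$ of $p^\circ$ and points down and to the left, with slopes $2+O(\rho)$ and $5$. The path from $d'$ through $p$ and $q$ to the first terrain vertex of the input encloses $w$. Only its edge $pq$ can pass above $w$. So $p$ lies above the line $qw$, which has slope $\frac12+O(\rho)$ and passes within $O(\rho)$ of $p^\circ$. Hence $p=p^\circ+O(\rho)$. The same argument applies to $\bar p$.

We now linearize. If a vertex $z$ of the left half is displaced from its reference position by $(\Delta t,\Delta h)$, put $n_s(z)=\Delta h-s\Delta t$. On the right half we use mirrored coordinates. We have shown that the following five vertical gaps are positive. Their values are given up to $O(\rho^2)$.

| gap | value |
|---|---|
| $g_1$: $p$ above $dd'$ | $n_5(p)$ |
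| $g_2$: $pq$ above $w$ | $\frac23n_{1/2}(p)+\frac13n_{1/2}(q)$ |
| $g_3$: $cx$ above $p$ | $\frac12n_2(x)-n_2(p)$ |
| $g_4$: $x\bar x$ above $q$ | $\frac34n_0(x)+\frac14n_0(\bar x)-n_0(q)$ |
| $g_5$: $av$ above $x$ | $\frac12(h-t)-n_1(x)$ |

Let $\bar g_1,\dots,\bar g_5$ be the gaps on the right. Since $n_2=\frac13n_5+\frac23n_{1/2}$, we get, up to $O(\rho^2)$,
$$n_2(x)=\tfrac23g_1+2g_2+2g_3-\tfrac23n_{1/2}(q),$$
$$n_0(x)=\tfrac32\big(n_0(q)+g_4\big)-\tfrac12\big(n_0(\bar q)+\bar g_4\big).$$
Moreover $2n_1=n_0+n_2$, $n_0(q)=h_1-\frac18t_1$ and $n_{1/2}(q)=h_1-\frac3{16}t_1$. Therefore
$$h-t=\tfrac56h_1-\tfrac12h_2-\tfrac1{16}(t_1-t_2)+\tfrac23g_1+2g_2+2g_3+\tfrac32g_4-\tfrac12\bar g_4+2g_5+O(\rho^2).$$
Exchanging the two halves gives the formula for $h+t$. Half the sum of the two formulas is (1), where $\sigma$ is a combination of the ten gaps with all coefficients at least $1/3$. Their difference gives (2).

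(b) Choose $p,\bar p$, then $x,\bar x$, and then $v$ so that all ten gaps equal $\rho^2$. Each of these vertices is the intersection of two lines that are already determined and whose slopes differ by a constant. So it lies within $O(\rho)$ of its reference position. The guards of $v,x,\bar x$ pass at least $6r$ below the reference positions. They are therefore respected when $C$ is large.

The drawing of the first input lies in a downward wedge at $q$ with slopes $3$ and $-5$. So it lies below $x\bar x$ and meets $pq$ only in $q$. The second input is symmetric. The concave paths $av\bar a$, $cx\bar x\bar c$, $dpq$ and $\bar d\bar p\bar q$ are properly nested above the terrain, because each contact of the reference configuration has been opened by a positive gap. The remaining edges bound the guard triangles. Thus we have a steep realization, and the computation in (a) applies with $\sigma=O(\rho^2)$. ∎

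### 4.2 The reduction

**Theorem 2.** *Star Extension is NP-hard, even if $F$ is chordless and $G-V(F)$ has maximum degree one.*

*Proof.* We reduce from Partition [9]. Given positive integers $s_1,\dots,s_n$ with $n\geq2$, it asks whether $\sum\pm s_i=0$ for some choice of signs. Let $W=\sum s_i$. The notation $O^*(\cdot)$ hides factors of the form $(2^nW)^{O(1)}$. Put
$$\gamma=(2^nW)^{-N},\qquad r=\gamma^3,\qquad\delta=\gamma^4,\qquad\varepsilon=\gamma^5,$$
where the constant $N$ is so large that $1/\gamma$ dominates all hidden factors below.

Let $\lambda_1=\delta s_1$, and let $\lambda_j=16^{2-j}\delta s_j$ for $j\ge2$. Let $L_j$ be the choice gadget scaled by $\lambda_j$. Put $K_1=L_1$, and let $K_j$ be the sum gadget with inputs $K_{j-1}$ and $L_j$.

Extend the terrain of $K_n$ by the points $(\pm38,-19-\varepsilon)$ and $(\pm40,-20-\varepsilon)$, and join them to the apex. This adds the guards $h>|t|/2-\varepsilon$. Now apply Lemma 1. The resulting instance has polynomial size, its face $F$ is chordless, and every free vertex has at most one free neighbor.

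Suppose that suitable signs exist. By Lemma 3, we can realize each $L_j$ steeply with apex at $t=\pm\lambda_j$ and height at most $\gamma^6$. Apply Lemma 4(b) to $K_2,\dots,K_n$ in turn, each time with $\rho=O^*(\delta)$. For the appropriate signs the leading terms in (2) cancel. The apex of $K_n$ then satisfies $|t|,|h|=O^*(\gamma^6)<\varepsilon/2$. It respects the last two guards, and the four added edges pass above the drawing of $K_n$. So the instance is extendable.

Conversely, an extension gives a realization of $K_n$ whose apex satisfies $|h|<\varepsilon$ and $|t|<4\varepsilon$. Apply Lemma 4(a) to $K_n,\dots,K_2$ in turn. We start with $\rho=r$, and $\rho$ grows by a constant factor in each step. So all terms $\rho^2$ are $O^*(\gamma^6)$.

Unrolling (1) writes $h$, up to $O^*(\gamma^6)$, as a combination of the apex heights of the $L_j$ and the numbers $\sigma$. These quantities are nonnegative and their coefficients are at least $6^{-n}$. So each of them is $O^*(\varepsilon)$. By (1), the absolute value of the apex height of every $K_j$ is then $O^*(\varepsilon)$ as well.

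By Lemma 3, the apex of $L_j$ has first coordinate $\pm\lambda_j+O^*(\varepsilon)$. Unrolling (2) yields
$$t=16^{1-n}\delta\sum\pm s_i+O^*(\varepsilon).$$
The integer $\sum\pm s_i$ thus has absolute value $O^*(\varepsilon/\delta)<1$, so it is zero. ∎

## 5 Reduction to bounded treewidth

An instance is *triangulated* if all faces other than $F$ are triangles and the outer triangle is disjoint from $F$. In this section a vertex is *free* if it is neither on $F$ nor outer. The *depth* of a vertex is its graph distance from $F$. Let $G^+$ be the triangulation obtained by adding the origin $o$ as a vertex adjacent to all of $F$.

### 5.1 Relaxed placements

A *relaxed placement* of a triangulated instance is a map $\varphi\colon V(G)\to\mathbb R^2\setminus\{o\}$ that agrees with $\Gamma_F$ and sends the outer vertices to the corners of a triangle containing $\Gamma_F$ in its interior. It comes with coefficients $\alpha_{pq}\ge0$ for every non-outer vertex $p$ and every neighbor $q$ of $p$. We call $p\to q$ an *arc* if $\alpha_{pq}>0$, and we require:

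* **(R1)** $\varphi(p)=\sum_q\alpha_{pq}\varphi(q)$ and $\sum_q\alpha_{pq}\le1$, with strict inequality if $p$ is on $F$.
* **(R2)** From every free vertex, some non-free vertex can be reached along arcs.

Edges may cross and vertices may coincide.

**Observation 2.** *If (R1) holds and (R2) fails, then there is a directed cycle of free vertices that all lie at one point and all have coefficient sum $1$.*

To see this, take a vertex of maximum norm among those violating (R2). By strict convexity of the disk, its coefficient sum is $1$ and all its arcs lead to vertices at the same point. These also violate (R2). Following arcs gives the cycle.

The next lemma is related to the version of Tutte's theorem for nonconvex boundaries in [7].

**Lemma 5.** *An instance with a relaxed placement $\varphi$ is extendable. Moreover, the free vertices can be moved along their rays to obtain a relaxed placement $\psi$ that has the same arcs, has coefficient sum $1$ at every free vertex, and is a limit of extensions.*

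*Proof.* Put $z_p=1$ for non-free $p$, and solve $z_p=\sum_q\alpha_{pq}z_q$ for free $p$. By (R2) this substochastic system has a unique solution, and $0<z_p\le1$. Let $\psi(p)=\varphi(p)/z_p$, with coefficients $\alpha_{pq}z_q/z_p$. They sum to $1$ at free vertices and to less than $1$ on $F$.

Let $p$ be on $F$. The convex hull of its neighbors under $\psi$ contains a point of the ray of $p$ that lies strictly beyond $p$. In $G^+$, the vertex $p$ is also adjacent to $o$. Its two neighbors along $F$ lie strictly on opposite sides of the line $op$. So $p$ is in the interior of the convex hull of its neighbors in $G^+$. The same is true of $o$.

Perturb the coefficients of the free vertices so that all are positive and their sums remain $1$. Solve for the new positions of the free vertices. By (R2), these tend to $\psi$ as the perturbation tends to zero. So $o$ and the vertices of $F$ stay in the interiors of the hulls of their neighbors. Each of them is then a convex combination of all its neighbors with positive coefficients. By (T1) we have an extension. ∎

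We simplify triangulated instances by two operations. Both yield triangulated instances.

* **(O1)** Take a non-facial 3-cycle disjoint from $F$. Delete the vertices on the side of it that does not contain $F$.
* **(O2)** Contract an edge $pq$, where $p$ is free, $q$ is not on $F$, and $pq$ lies in no 3-cycle other than its two faces.

**Lemma 6.** *If the result of an operation is extendable, then so is the original instance.*

*Proof.* For (O1), draw the deleted part together with the 3-cycle by Fáry's theorem [4]. Then fit this drawing to the 3-cycle by an affine map.

For (O2), we use the vertex split from the usual proof of Fáry's theorem. Leave $q$ at the position of the contracted vertex. Move $p$ slightly away from it, in a direction that gives the two faces at $pq$ their prescribed orientations. Such a direction exists because the edges to the two common neighbors have different directions. All other faces keep their orientations, so (T2) applies to $G^+$. ∎

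**Lemma 7.** *Let $pq$ be an edge as in (O2). If $pq$ is radial in some relaxed placement $\varphi$, then contracting $pq$ gives an extendable instance.*

*Proof.* We first make all coefficient sums less than $1$. Put $T_u=0$ for non-free $u$, and solve $T_u=1+\sum_w\alpha_{uw}T_w$ for free $u$. Replace $\varphi(u)$ by $\varphi(u)/(1+\eta T_u)$, where $\eta>0$. The coefficient sum at a free vertex $u$ becomes at most
$$\frac{1+\eta(T_u-1)}{1+\eta T_u}<1.$$
For small $\eta$ the sums on $F$ remain below $1$.

Place the contracted vertex at whichever of $p,q$ is farther from $o$. If $q$ is outer, we may take $q$, since (R1) and (R2) keep all vertices in the outer triangle. The nearer point is $\mu$ times the farther one for some $\mu\le1$. Substituting this in all equations increases no coefficient sum.

If the contracted vertex is free, use for it the equation of the farther vertex. Let this equation have coefficient sum $S<1$, and let it contain the vertex itself with coefficient $\beta$. Eliminating that term leaves the sum $(S-\beta)/(1-\beta)<1$.

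Thus (R1) holds. Observation 2 gives (R2), and Lemma 5 gives an extension. ∎

### 5.2 Irreducible instances

In analogy with triangulated surfaces [2], we call an extendable triangulated instance *irreducible* if no operation turns it into an extendable instance.

**Theorem 3.** *In an irreducible instance every vertex has depth at most $19$.*

The proof uses two motions that create a radial edge. A motion of one vertex shows that the graph is a triangular lattice far from $F$. A motion of three vertices shows that the edges of this lattice wind quickly around $o$. Planarity then bounds the depth.

*Proof.* Operation (O1) always preserves extendability, so every 3-cycle disjoint from $F$ is a face. Hence (O2) applies to every edge at a free vertex of depth at least $2$. By Lemma 7:

> $(\ast)$ No relaxed placement has a radial edge at a free vertex of depth at least $2$.

*Roofs and words.* Fix an extension, and perturb it so that no edge is radial. Each edge then has a left and a right end as seen from $o$, where right means clockwise. Each inner face other than $F$ has a left, a middle and a right vertex. Its *long edge* joins the left and the right one.

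The face has type $\mathsf R$ if its long edge passes beyond the middle vertex. In that case we call the long edge the *roof* of the middle vertex. Otherwise the face has type $\mathsf B$. Every non-outer vertex is the middle vertex of exactly one $\mathsf R$-face, and outer vertices have no roof. Every vertex not on $F$ is the middle vertex of exactly one $\mathsf B$-face. An edge is the roof of at most one vertex.

For $p$ not on $F$, list the edges that go from $p$ to the left, from the outermost to the innermost. The types of the faces between consecutive edges form the *left word* of $p$. The long edge of such a face is the earlier of the two edges for type $\mathsf R$, and the later one for type $\mathsf B$. The *right word* is defined symmetrically. From now on all these notions refer to the fixed extension, even when we move vertices.

The extension is a relaxed placement with arcs from each non-outer vertex to the two ends of its roof. There are no directed 2-cycles. Indeed, an arc $p\to u$ makes $p$ the middle vertex of the face on the outer side of the edge $pu$.

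Let $\psi$ be the placement given by Lemma 5. We identify vertices with their positions in $\psi$. The rays are unchanged, every free vertex lies in the interior of its roof, and no face has reversed orientation.

Let $p$ be free with roof $uu'$, where $u$ is the left end. Then $pu$ and $pu'$ are the first edges on the two sides of $p$. As no face is reversed, the angle between $po$ and the edges at $p$ does not increase along either list. So all neighbors of $p$ lie on the line $uu'$ or on the same side of it as $o$.

**Claim 1.** *Let $p$ be free, of depth at least $2$, with roof $uu'$. On each side of $p$, some edge at $p$ is a roof and is not contained in the line $uu'$. Consequently, each word of $p$ has a $\mathsf B$ somewhere before an $\mathsf R$.*

Suppose that all roofs among the left edges of $p$ lie on the line $uu'$. Slide $p$ towards $u'$ until some edge at $p$ becomes radial. This happens at $u'$ at the latest. The left roofs at $p$ only get longer.

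Let a right edge $pw$ be the roof of $s$. Since $s$ is adjacent to $p$, the vertex $p$ does not pass the ray of $s$. So the segment $pw$ still meets this ray. By the monotonicity of the angles, $p$ moves within the closed half-plane that is bounded by the old line $pw$ and does not contain $o$. So the intersection with the ray of $s$ does not move towards $o$.

Hence (R1) still holds, with arcs only to ends of roofs. Every edge of length zero is incident to $p$, and there are no directed 2-cycles. So (R2) holds by Observation 2. This contradicts $(\ast)$. The right side is symmetric.

An $\mathsf R$-face in a word of $p$ has a free middle vertex, so its two edges at $p$ have the same direction in $\psi$. The roof just found is therefore preceded by some $\mathsf B$. It is followed by an $\mathsf R$. This proves Claim 1.

**Claim 2.** *Let $p$ be a vertex not on $F$. If $p$ has depth at least $3$, its words have no factor $\mathsf{RB}$. If $p$ has depth at least $4$, they have no factor $\mathsf{RR}$, and a factor $\mathsf{BB}$ occurs only if the edge between its two faces leads to an outer vertex.*

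By symmetry, consider two consecutive letters of the left word. Let $wp$ be the edge between their faces.

For $\mathsf{RB}$, the vertex $w$ is the middle vertex of both faces. So $w$ is free, and $wp$ is both its first and its last right edge. Its right word is empty, contrary to Claim 1. It follows that each word of a free vertex of depth at least $3$ starts with $\mathsf B$ and ends with $\mathsf R$.

For $\mathsf{RR}$, the vertex $w$ is the middle vertex of the first face. So $w$ is free, and its right word starts with the second face, which has type $\mathsf R$. This is impossible.

For $\mathsf{BB}$, the vertex $w$ is the middle vertex of the second face. Its right word ends with the first face, which has type $\mathsf B$. So $w$ is not free and must be outer. This proves Claim 2.

**Claim 3.** *Some outer vertex has depth at most $3$.*

Suppose not. No inner edge joins two outer vertices. So by Claim 2, each word of an outer vertex is empty, $\mathsf B$, $\mathsf R$ or $\mathsf{BR}$.

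Consider an outer edge $uu'$, the right word of its left end $u$, and the left word of $u'$. If $uu'$ is the long edge of its inner face, then both words start with $\mathsf R$ and hence equal $\mathsf R$. Otherwise this face is the $\mathsf B$-face of $u$ or of $u'$, and one of the two words is empty. In both cases the two words have at most two letters in total.

The degree of a vertex is two plus the number of letters in its words. So the degrees of the outer vertices sum to at most $12$. If one of them has degree $3$, its neighbors form a non-facial 3-cycle disjoint from $F$. Otherwise all three have degree $4$, and their non-outer neighbors form such a cycle. Both cases are impossible, which proves Claim 3.

All outer vertices thus have depth at most $4$. So a vertex of depth at least $6$ is free and has no outer neighbor, and both its words are $\mathsf{BR}$. It has three edges on each side, and exactly the middle one on each side is a roof.

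**Claim 4.** *If $v$ has depth at least $7$, the spans of the two roofs incident to $v$ sum to more than $\pi$.*

Let the left neighbors of $v$ be $u,a,x$ and the right neighbors $u',b,y$, in order. Then $uu'$ is the roof of $v$, $av$ is the roof of $x$, and $vb$ is the roof of $y$. The edge $xy$ is the second right edge of $x$, so it is the roof of a vertex $q$. Let $cx$ be the second left edge of $x$, and let $yc'$ be the second right edge of $y$. These are the roofs of vertices $p$ and $p'$. No other roof is incident to $v$, $x$ or $y$. The vertices $p,p',q$ are free.

Choose affine functions $f_0,f_1,f_2$ that vanish on the lines $uu'$, $cx$, $yc'$, respectively, and are positive at $o$. Claim 1, applied at $v$, $x$ and $y$, gives
$$f_0(a)>0,\quad f_0(b)>0,\qquad f_1(a)<0<f_1(v),\qquad f_2(b)<0<f_2(v).$$

Suppose that the spans of $av$ and $vb$ sum to at most $\pi$. Then the segment $ab$ meets the closed ray of $v$ in a point $k$. Since $f_0(k)>0$, this point lies on the segment $ov$. So $f_1(k),f_2(k)>0$. It follows that $f_1$ increases and $f_2$ decreases from $a$ to $b$.

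Rescale $f_2$ so that $f=f_1+f_2$ is constant on the line $ab$. Then $f$ is positive at $a$, $b$ and $v$. The sign vectors of $(f_0,f_1,f_2)$ at these three points are $(+,-,+)$, $(+,+,-)$ and $(0,+,+)$. They show that the three functions are linearly independent. Hence
$$(X,Y)=(f_1/f,\ f_0/f)$$
are projective coordinates on the half-plane $f>0$.

In these coordinates the lines $uu'$, $cx$, $yc'$ are $Y=0$, $X=0$, $X=1$. We have $v=(\xi_0,0)$ with $0<\xi_0<1$. We have $a=(a_1,a_2)$ and $b=(b_1,b_2)$ with $a_1<0$, $b_1>1$ and $a_2,b_2>0$. Finally, $q=(q_1,q_2)$ with $0<q_1<1$.

Move $v$ to $(\xi,0)$. Let $x$ and $y$ follow along the lines $X=0$ and $X=1$, so that they stay on $av$ and $vb$. The $Y$-coordinate of the segment $xy$ at $X=q_1$ is then
$$D(\xi)=(1-q_1)\frac{a_2\,\xi}{\xi-a_1}+q_1\frac{b_2(1-\xi)}{b_1-\xi}.$$
This function is concave on $[0,1]$, and $D(\xi_0)=q_2$. So $D\le q_2$ on all of $[0,\xi_0]$ or on all of $[\xi_0,1]$.

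Move $v$ along $uu'$ in the corresponding direction until some edge at $v$, $x$ or $y$ becomes radial. This happens at the latest when $v$ reaches $u$ or $u'$, or when $\xi$ reaches $0$ or $1$. In the latter case $v$ coincides with $x$ or $y$.

We check (R1). The vertices $v,x,y$ stay on their roofs. So do $p$ and $p'$, since $x$ and $y$ cannot pass them before the motion stops.

It remains to consider $q$. Before the motion stops, the rays of $a,x,v,y,b$ keep their order, and the ray of $q$ stays between those of $x$ and $y$. Thus $xy$ has span less than $\pi$ and crosses the ray of $v$. It does so at a point where $f_0>0$, so the line $xy$ separates $v$ from $o$. As $D(\xi)\le q_2$, the point $q$ lies on this line or on the side opposite to $v$. Hence $q$ lies in the triangle $oxy$. By continuity this remains true when the motion stops. So (R1) holds, with arcs only to ends of roofs.

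For (R2), suppose that a directed cycle is placed at one point. Each of its edges is incident to $v$, $x$ or $y$. The only possible arcs among these three vertices are $x\to v$ and $y\to v$. Moreover, $x\ne a$ and $y\neq b$ as points. So the cycle passes from $v$ to $u$ or $u'$, and returns to $\{v,x,y\}$ in the next step. A return to $v$ would give a directed 2-cycle. A return to $x$ or $y$ would give a non-facial 3-cycle through $v$. So (R2) holds by Observation 2. This contradicts $(\ast)$ and proves Claim 4.

*Bounding the depth.* Let a vertex have depth $\Delta\ge7$. Starting from it, follow the incident roofs to the left and to the right, stopping at vertices of depth $6$. We obtain either a simple cycle with at most one vertex of depth $6$, or a simple path whose two ends have depth $6$. All its edges run clockwise.

A cycle would have total span $2\pi$. It has at least four edges, because a 3-cycle would be a face surrounding $o$, and hence the outer face. Applying Claim 4 to two disjoint pairs of consecutive edges gives total span more than $2\pi$, a contradiction.

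So we have a path with at least $2(\Delta-6)$ edges. By Claim 4 its total span exceeds $(\Delta-6)\pi$. Close it to a simple cycle as follows. Take shortest paths from its two ends to $F$, and cut them where they first meet. If they do not meet, join them clockwise along $F$.

The shortest paths contribute at most $12$ edges, each with signed span greater than $-\pi$. The part along $F$ has nonnegative span. The signed spans of a simple cycle sum to at most $2\pi$. Hence $(\Delta-6)\pi-12\pi<2\pi$, that is, $\Delta\le19$. ∎

### 5.3 Consequence for the conjecture

The *treewidth* of a system of inequalities is the treewidth of the graph in which two variables are adjacent if they occur in a common inequality.

**Theorem 4.** *There is a nondeterministic polynomial-time algorithm with the following property. Given an instance of Star Extension, each run either rejects or outputs a system of strict quadratic inequalities of treewidth at most $123$. The instance is extendable if and only if some run outputs a system that has a real solution.*

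*Proof.* Guess a triangulated instance that contains $G$ as a plane subgraph and has three new vertices, which form its outer triangle. Guess a sequence of operations, and let $G_*$ be the result. The sequence has linear length, since every operation removes a vertex. Reject if some vertex of $G_*$ has depth more than $19$. Otherwise output the conditions (T2) for $G_*^+$. They have two variables for each vertex of $G_*$ not on $F$, and one determinant inequality for each face.

A planar graph of radius $d$ has treewidth at most $3d+1$ [16]. Every vertex of $G_*^+$ is within distance $20$ of $o$. So $G_*^+$ has a tree decomposition with bags of at most $62$ vertices. Every triangle lies in a bag, and hence the system has treewidth at most $2\cdot62-1=123$.

If the system has a solution, then $G_*$ is extendable. By Lemma 6, so is $G$. Conversely, given an extension of $G$, surround it by a large triangle and triangulate the region outside $\Gamma_F$. Apply operations that preserve extendability for as long as possible. The result is irreducible, so by Theorem 3 the corresponding run outputs a solvable system. ∎

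**Corollary 1.** *If Star Extension is $\exists\mathbb R$-hard, then every problem in $\exists\mathbb R$ reduces in nondeterministic polynomial time to the solvability of strict quadratic inequalities of treewidth at most $123$.*

Polynomial systems of constant treewidth can encode Subset Sum [3], which is consistent with Theorem 2. We know of no way for them to encode arbitrary polynomial systems, since only a constant number of real values is shared across each edge of the tree decomposition.

## 6 Conclusion

Straight-line extension of an inner face is easy for convex polygons, but it is already NP-hard for star-shaped ones. Extensions may need coordinates with exponentially many bits. On the other hand, after a polynomial number of combinatorial guesses, the remaining algebraic problem has constant treewidth.

The exact complexity remains open. We do not know whether Star Extension is in NP, although Theorem 1 rules out explicit coordinates as certificates. Our reduction uses large numbers, so strong NP-hardness is open as well. Finally, Theorem 3 suggests a locality question: does extendability depend only on the vertices within some constant distance of $F$ in the original graph?
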